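\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{nztheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ci}{\mathcal{C}^\infty}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Local Energy Decay with Hyperbolic Trapping]{A Short Proof of
Local Energy Decay for Waves with Thin Hyperbolic Trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Christianson's local energy decay theorem for
asymptotically Euclidean manifolds with a thin hyperbolic trapped set.
Starting from the Nonnenmacher-Zworski resolvent bound on the real
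axis, we use one Neumann series and one contour shift. The argument
yields the rate $e^{-a\sqrt t}$ for any positive loss of derivatives.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the decay of linear waves in the setting of
Christianson \cite{Ch}. Throughout, $(X,g)$ is a boundaryless
Riemannian manifold whose dimension $n\ge3$ is odd, and $P=-\Delta\ge0$
is its Laplacian, self-adjoint on $L^2(X)$ with domain $H^2(X)$. We
impose the conditions at infinity of Nonnenmacher-Zworski
\cite[\S3.2]{NZ}. Thus $X$ is the union of a compact set and finitely
many ends $\{x\in\RR^n:|x|>R_0\}$, on each of which
\[
P=\sum_{|\alpha|\le2}a_\alpha(x)D_x^\alpha
\]
is uniformly elliptic, with coefficients bounded together with their
derivatives. For some $\epsilon_0>0$ the $a_\alpha$ extend
holomorphically to a conic open set containing
\begin{equation}\label{sector}
\{r\omega:\ \omega\in\mathbb S^{n-1},\ r\in\CC,\ |r|>R_0,\
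|\arg r|<\epsilon_0\},
\end{equation}
and on this set
\begin{equation}\label{limit}
\sum_{|\alpha|\le2}a_\alpha(x)\xi^\alpha\longrightarrow|\xi|^2
\quad\text{coefficientwise, as }|x|\to\infty .
\end{equation}
No rate of convergence is required.

For $\Im\lambda>0$ and $\chi\in\Ci_c(X)$, write
\[
R(\lambda)=(P-\lambda^2)^{-1},\qquad R_\chi(\lambda)=\chi R(\lambda)\chi .
\]
Cutoffs are taken to be real valued, which is no loss of generality. As
in \cite{Ch}, we assume that for some $\gamma>0$ each $R_\chi$
continues holomorphically to $\{\Im\lambda>-\gamma\}$. Unlabelled norms
are those of $L^2(X)$ or of operators on it, and
$\|f\|_{H^s}=\|(1+P)^{s/2}f\|$.

Let $u$ solve
\begin{equation}\label{wave}
(\partial_t^2+P)u=0,\qquad u|_{t=0}=u_0\in\Ci_c(X),\qquad
D_tu|_{t=0}=u_1\in\Ci_c(X).
\end{equation}
Its \emph{local energy} is
\[
E_\chi(t)=\tfrac12\left(\|\chi\partial_tu(t)\|^2+\|\chi u(t)\|_{H^1}^2\right).
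\]
Decay of this quantity outside non-trapping obstacles is classical; see
Morawetz-Ralston-Strauss \cite{MRS}. Allowing a loss of derivatives,
Ikawa \cite{Ik} obtained exponential decay outside suitable families of
convex bodies, and Burq \cite{Bu} obtained logarithmic decay outside
any smooth obstacle. For thin hyperbolic trapped sets, Christianson
\cite{Ch} proved the polynomial rate \eqref{poly} below. He reworks the
proof of the real-axis resolvent bound of \cite{NZ}, using an
exponential a priori estimate and a three-lines lemma to move off the
axis, and then adapts a semigroup theorem of Lebeau \cite{Le} and Burq
\cite{Bu}. Nonnenmacher-Zworski \cite{NZ2} later built a microlocal
parametrix which bounds the resolvent polynomially in a whole strip,
and noted that exponential decay follows. Real-axis bounds can also be
extended by comparison with a model operator at infinity, through
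propagation of singularities (Datchev \cite{Da}) or resolvent
identities (Vodev \cite{Vo}). For the passage from resolvent bounds to
decay, see also Wunsch-Zworski \cite{WZ} and Stahn \cite{St}.

Our purpose is to give an elementary proof of \cite[Theorem 1]{Ch}. It
produces the following stronger statement under the same hypotheses.

\begin{theorem}\label{decay}
Let $(X,g)$ be as above. Suppose that the trapped set $K_E$ of the
geodesic flow at an energy $E>0$ is compact and hyperbolic, with
topological pressure $\mathcal P_E(1/2)<0$. Given $s>0$,
$\chi\in\Ci_c(X)$ and a compact set $U\subset X$, there are $a,C>0$
such that every solution of \eqref{wave} with data supported in $U$
satisfies
\begin{equation}\label{subexp}
E_\chi(t)\le Ce^{-a\sqrt t}
\left(\|u_0\|_{H^{1+s}}^2+\|u_1\|_{H^s}^2\right),\qquad t\ge0 .
\end{equation}
In particular, for every $\epsilon>0$,
\begin{equation}\label{poly}
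E_\chi(t)\le C'\left(\frac{\log(2+t)}{t}\right)^{\frac{2s}{3n+\epsilon}}
\left(\|u_0\|_{H^{1+s}}^2+\|u_1\|_{H^s}^2\right),\qquad t>0 .
\end{equation}
\end{theorem}

\begin{remark}
In view of \cite{NZ2}, our contribution is the proof and not the rate.
Beyond textbook facts, we quote only the real-axis bound
\cite[Theorem 5]{NZ}, which is also the starting point of \cite{Ch},
and we need only its statement. The two further steps taken in
\cite{Ch}, leaving the real axis and deducing decay in time, are proved
here in full. They use no absorbing potential, model resolvent,
propagation of singularities, exponential a priori bound, semigroup or
Tauberian theorem, or interpolation theorem.
\end{remark}

The first of these two steps is the following estimate.

\begin{theorem}\label{res}
Under the hypotheses of Theorem \ref{decay}, for each
$\chi\in\Ci_c(X)$ there are $c,C>0$ such that
\[
\|R_\chi(\lambda)\|\le C\,\frac{\log(2+|\lambda|)}{1+|\lambda|}
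\qquad\text{when}\qquad
|\Im\lambda|\le\frac{c}{\log(2+|\Re\lambda|)} .
\]
\end{theorem}

\begin{remark}
The region in \cite[Theorem 2]{Ch} has width
$|\Re\lambda|^{-3n/2-\epsilon}$. The logarithmic width is known from
\cite{NZ2} and, for compactly supported potentials, from \cite{Da}. We
obtain it by exterior complex scaling, a method due to Aguilar-Combes
\cite{AC}, Hunziker \cite{Hu} and Sj\"ostrand-Zworski \cite{SZ}, among
others. The point here is to scale, at frequency $\sigma$, through an
angle of order only $(\sigma\log\sigma)^{-1}$. The real-axis bound then
makes the scaled operator a small perturbation of $P$ itself. This
smallness (Lemma \ref{small}) is a quantitative form of Mourre's device
\cite{Mo} of absorbing a compact error by shrinking the spectral
window, and is proved by a $TT^*$ argument as in Kato \cite{Ka}. For
Mourre estimates combined with scaling at a fixed energy, see
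\cite{EMR}.
\end{remark}

\section{Proof of Theorem \ref{res}}

The dynamical hypotheses enter only through the following result.

\begin{nztheorem}[{\cite[Theorem 5]{NZ}}]
Assume the conditions at infinity of \cite[\S3.2]{NZ}, that the flow is
hyperbolic on $K_E$, and that $\mathcal P_E(1/2)<0$. Then for each
$\psi\in\Ci_c(X)$ there are $C,h_0>0$ with
\[
\|\psi(h^2P-E-i0)^{-1}\psi\|\le C\,\frac{\log(1/h)}{h},\qquad 0<h<h_0 .
\]
\end{nztheorem}

Put $h=\sqrt E/r$. Since $R_\psi$ is continuous on $\RR$ and
$R_\psi(-\bar\lambda)=R_\psi(\lambda)^*$, we get
\begin{equation}\label{axis}
\|rR_\psi(r)\|\le C_\psi\log(2+|r|),\qquad r\in\RR .
\end{equation}
As $R_\psi$ is continuous up to the real axis, including at $0$,
Stone's formula reads
\begin{equation}\label{stone}
\psi\,m(\sqrt P)\,\psi=\frac1{\pi i}\int_0^\infty
m(r)\bigl(R_\psi(r)-R_\psi(-r)\bigr)\,r\,dr
\end{equation}
for $m$ continuous on $[0,\infty)$ and $O(r^{-2})$ at infinity.

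The high frequency part of Theorem \ref{res} is contained in the next
statement.

\begin{proposition}\label{disc}
For each $\chi\in\Ci_c(X)$ there are $c_0,C>0$ and $\sigma_0\ge2$ such
that
\[
\|R_\chi(\lambda)\|\le C\,\frac{\log\sigma}{\sigma}
\qquad\text{when}\qquad
\sigma\ge\sigma_0,\quad|\lambda-\sigma|\le\frac{c_0}{\log\sigma}.
\]
\end{proposition}

We begin with a lemma about the resolvent in the upper half plane.
Coefficients of differential operators refer to a fixed finite atlas
which includes the ends. By uniform ellipticity of $P$, an operator of
order $k\le2$ with coefficients bounded by $M$ has norm $O(M)$ from
$H^k$ to $L^2$.

\begin{lemma}\label{small}
Let $\mathcal B$ be a family of differential operators of order at most
two, whose coefficients are uniformly bounded and tend uniformly to
zero at infinity. Then there are $c_0>0$ and $\sigma_0\ge2$ such that
\[
\|BR(\sigma+i\delta)\|\le\frac{\sigma}{6\delta}
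\qquad\text{for}\qquad
B\in\mathcal B,\quad\sigma\ge\sigma_0,\quad\delta=\frac{c_0}{\log\sigma}.
\]
\end{lemma}

\begin{proof}
Fix $\psi\in\Ci_c(X)$ equal to $1$ near a compact set so large that
\begin{equation}\label{split}
\|Bf\|\le\tfrac1{24}\|f\|_{H^2}+C\|\psi f\|_{H^2},
\qquad B\in\mathcal B,\quad f\in H^2 .
\end{equation}
For now let $\sigma\ge2$ and $0<\delta\le1$ be arbitrary, and put
$\mu=\sigma+i\delta$. Constants may depend on $\psi$ but not on
$\sigma$ or $\delta$. We have
\begin{equation}\label{trivial}
\|R(\mu)\|\le\frac1{2\sigma\delta},\qquad
\|R(\mu)\|_{L^2\to H^2}\le\frac{2\sigma}{\delta},\qquad
\|R(\mu)\|_{L^2\to H^1}\le\frac1\delta .
\end{equation}
These follow in turn from $\Im\mu^2=2\sigma\delta$, from
$(1+P)R(\mu)=1+(1+\mu^2)R(\mu)$, and from
$\|f\|_{H^1}^2\le\|f\|\,\|f\|_{H^2}$.

A cutoff on one side improves the first bound. Indeed,
$|r^2-\mu^2|\ge\sigma|r-\mu|$ for $r\ge0$, so \eqref{axis} and
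\eqref{stone}, with $m(r)=|r^2-\mu^2|^{-2}$, give
\[
\|\psi R(\mu)\|^2=\|\psi R(\mu)R(\mu)^*\psi\|
\le\frac C{\sigma^2}\int_0^\infty
\frac{\log(2+r)\,dr}{(r-\sigma)^2+\delta^2}
\le\frac{C\log\sigma}{\sigma^2\delta}.
\]
For the last step, substitute $r=\sigma+\delta y$ and use
$2+r\le(2+\sigma)(1+|y|)$. Now
\[
(1+P)\psi R(\mu)=\psi+(1+\mu^2)\psi R(\mu)+[P,\psi]R(\mu),
\]
and $[P,\psi]$ has order one. Hence
\[
\|\psi R(\mu)\|_{L^2\to H^2}\le
C\sigma\sqrt{\frac{\log\sigma}{\delta}}+\frac C\delta .
\]
Inserting this and \eqref{trivial} in \eqref{split}, we find
$C_1\ge1$ with
\[
\|BR(\mu)\|\le\frac\sigma\delta
\left(\frac1{12}+C_1\sqrt{\delta\log\sigma}+\frac{C_1}\sigma\right).
\]
Take $c_0=(24C_1)^{-2}$ and $\sigma_0=24C_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{disc}]
\textbf{Dilation of the ends.}
Choose $R_1\ge2R_0$ so that $\chi$ vanishes for $|x|\ge R_1$ in every
end. Let $\rho\in\Ci(\RR;[0,1])$ equal $0$ on $(-\infty,R_1]$ and $1$
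on $[2R_1,\infty)$. For small real $\tau$, set
\[
\Phi_\tau(x)=\frac{x}{1+\tau\rho(|x|)}
\]
on the ends, and extend $\Phi_\tau$ by the identity. Its Jacobian
matrix is $J_\tau=I+O(|\tau|)$, uniformly in $x$, so $\Phi_\tau$ is a
diffeomorphism of $X$ and $T_\tau f=f\circ\Phi_\tau$ is an isomorphism
of both $L^2$ and $H^2$. Define
\[
P_\tau=(1+\tau)^{-2}\,T_\tau PT_\tau^{-1}.
\]
Since $\Phi_\tau$ fixes each point of $\supp\chi$, we have
$\chi T_\tau=\chi=T_\tau^{-1}\chi$. Therefore, for $\Im\mu>0$ and small
real $\tau$,
\begin{equation}\label{identity}
R_\chi\bigl((1+\tau)\mu\bigr)=(1+\tau)^{-2}\,\chi(P_\tau-\mu^2)^{-1}\chi .
\end{equation}

Off the ends $P_\tau=(1+\tau)^{-2}P$, while on them the chain rule
gives
\[
P_\tau=(1+\tau)^{-2}\sum_{|\alpha|\le2}
a_\alpha(\Phi_\tau(x))\bigl({}^tJ_\tau(x)^{-1}D_x\bigr)^\alpha .
\]
For small complex $\tau$, the matrix $J_\tau$ is still invertible and
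$\Phi_\tau(x)$ lies in \eqref{sector}. So for some
$0<\tau_0\le1/4$ these formulas define $P_\tau$ near the disc
$|\tau|\le\tau_0$, with coefficients that are holomorphic in $\tau$ and
uniformly bounded. By the Cauchy estimates, $P_\tau:H^2\to L^2$ is a
holomorphic family. For $|x|>2R_1$,
\[
P_\tau=\sum_{|\alpha|\le2}(1+\tau)^{|\alpha|-2}\,
a_\alpha\Bigl(\frac x{1+\tau}\Bigr)D_x^\alpha ,
\]
and \eqref{limit} shows that the coefficients of $P_\tau-P$ tend to
zero at infinity, uniformly for $|\tau|\le\tau_0$. As $P_0=P$, we may
write
\[
P_\tau=P+\tau B_\tau ,
\]
with coefficients again holomorphic in $\tau$. By the maximum principle
in $\tau$, the family $\{B_\tau:|\tau|\le\tau_0\}$ satisfies the
hypotheses of Lemma \ref{small}.

\textbf{The Neumann series.}
Take $c_0$ and $\sigma_0$ from that lemma. Fix $\sigma\ge\sigma_0$, put
$\delta=c_0/\log\sigma$ and $\mu=\sigma+i\delta$, and let $\tau$ range
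over the complex disc $|\tau|<3\delta/\sigma$. After increasing
$\sigma_0$, we have $|\tau|<\tau_0$ and $\Im((1+\tau)\mu)>-\gamma$
throughout this disc. By the lemma,
\[
P_\tau-\mu^2=\bigl(1+\tau B_\tau R(\mu)\bigr)(P-\mu^2),
\qquad\|\tau B_\tau R(\mu)\|\le\tfrac12 .
\]
Thus $P_\tau-\mu^2:H^2\to L^2$ is invertible, its inverse is
holomorphic in $\tau$, and
\[
\|(P_\tau-\mu^2)^{-1}\|\le2\|R(\mu)\|\le\frac1{\sigma\delta}
=\frac{\log\sigma}{c_0\,\sigma}.
\]
The two sides of \eqref{identity} are holomorphic on the disc and agree
for real $\tau$, so they agree on all of it. Finally, if
$|\lambda-\sigma|\le\delta$, then $\lambda=(1+\tau)\mu$ with
$|\tau|=|\lambda-\mu|/|\mu|\le2\delta/\sigma$, and \eqref{identity}
gives the asserted bound.
\end{proof}

To obtain Theorem \ref{res}, take $0<c<\min(c_0,\gamma\log2)$.
Proposition \ref{disc} covers $\Re\lambda\ge\sigma_0$, and taking
adjoints covers $\Re\lambda\le-\sigma_0$. The part of the region with
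$|\Re\lambda|\le\sigma_0$ is a compact subset of
$\{\Im\lambda>-\gamma\}$, so $R_\chi$ is bounded there. \qed

\section{Proof of Theorem \ref{decay}}

We split the solution at a frequency $L$ depending on $t$, as in
\cite{Le,Bu}. We do this with the heat operator $e^{-P/L^2}$, whose
symbol is entire. The low frequencies are then handled by a contour
shift, and the high frequencies by the spectral theorem.

Fix $\psi\in\Ci_c(X)$ equal to $1$ near $U\cup\supp\chi$, and let $c$
be the constant which Theorem \ref{res} provides for $\psi$.

\begin{proposition}\label{low}
Let
\[
S_L(t)=\psi\,e^{-P/L^2}\,\frac{\sin(t\sqrt P)}{\sqrt P}\,\psi .
\]
There is $C>0$ such that, for all $L\ge1$ and $t\ge0$,
\[
\|\partial_t^jS_L(t)\|\le CL^5e^{-2\sqrt{ct}},\qquad 0\le j\le3 .
\]
\end{proposition}

Let us deduce Theorem \ref{decay} from this. The norms on the right of
\eqref{subexp} increase with $s$, so we may assume $s\le1$. Put
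$N=\|u_0\|_{H^{1+s}}+\|u_1\|_{H^s}$, and for fixed $L\ge1$ write
\[
u(t)=\cos(t\sqrt P)u_0+i\,\frac{\sin(t\sqrt P)}{\sqrt P}u_1=v(t)+w(t),
\qquad v=e^{-P/L^2}u .
\]
For $r>0$ we have
\[
0\le1-e^{-r^2/L^2}\le(r/L)^s,\qquad
(1+r)\,\frac{|\sin tr|}{r}\le1+t ,
\]
so the spectral theorem gives
\begin{equation}\label{high}
\|w(t)\|_{H^1}+\|\partial_tw(t)\|\le2(1+t)L^{-s}N .
\end{equation}
As for $v$, integration by parts shows that
\[
\|\nabla(\chi v)\|^2=\Re\langle Pv,\chi^2v\rangle+\|v\nabla\chi\|^2 .
\]
Since $Pv=-\partial_t^2v$ and $\psi v=\partial_tS_Lu_0+iS_Lu_1$,
Proposition \ref{low} yields
\begin{equation}\label{lowpart}
\|\chi v(t)\|_{H^1}+\|\chi\partial_tv(t)\|
\le C\sum_{j=0}^2\|\psi\partial_t^jv(t)\|
\le CL^5e^{-2\sqrt{ct}}N .
\end{equation}
The constants in \eqref{high} and \eqref{lowpart} do not depend on $L$.
At a given time $t$ we may therefore choose $L=e^{\sqrt{ct}/3}$, which
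gives
\[
E_\chi(t)^{1/2}\le
C\left(e^{-\sqrt{ct}/3}+(1+t)e^{-s\sqrt{ct}/3}\right)N
\le C_s\,e^{-s\sqrt{ct}/4}N .
\]
This is \eqref{subexp} with $a=s\sqrt c/2$. Estimate \eqref{poly}
follows because $t^ke^{-a\sqrt t}$ is bounded for every $k>0$. \qed

\begin{proof}[Proof of Proposition \ref{low}]
Formula \eqref{stone} with $m(r)=e^{-r^2/L^2}\sin(tr)/r$ gives
\[
S_L(t)=\frac1{2\pi}\int_\RR\bigl(e^{-it\lambda}-e^{it\lambda}\bigr)
e^{-\lambda^2/L^2}R_\psi(\lambda)\,d\lambda .
\]
It is therefore enough to bound
\[
I_\pm=\int_\RR\lambda^je^{\pm it\lambda}e^{-\lambda^2/L^2}
R_\psi(\lambda)\,d\lambda,\qquad0\le j\le3 .
\]
Let $\ell=\ell(\sigma)=\log(2+|\sigma|)$, and move the contour in
$I_\pm$ to the Lipschitz graph $\lambda=\sigma\pm ic/\ell(\sigma)$,
$\sigma\in\RR$. This is permitted because between the two contours
$R_\psi$ is holomorphic and, by Theorem \ref{res}, bounded, while
$|e^{-\lambda^2/L^2}|\le Ce^{-(\Re\lambda)^2/L^2}$. On the new contour,
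the inequality $ct/\ell+\ell\ge2\sqrt{ct}$ gives
\[
|e^{\pm it\lambda}|=e^{-ct/\ell}\le(2+|\sigma|)\,e^{-2\sqrt{ct}} .
\]
Hence
\[
\|I_\pm\|\le Ce^{-2\sqrt{ct}}\int_\RR(2+|\sigma|)^4e^{-\sigma^2/L^2}\,d\sigma
\le CL^5e^{-2\sqrt{ct}} .\qedhere
\]
\end{proof}

\end{document}
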